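\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newcommand\CC{\mathcal C}
\newcommand\SW{\mathcal S}
\newcommand\AH{\mathcal A}
\newcommand\NN{\mathcal N}
\newcommand\BZ{\mathbb Z}
\newcommand\BQ{\mathbb Q}
\newcommand\BC{\mathbb C}
\newcommand\one{\mathbf 1}
\newcommand\pp{\mathfrak p}
\newcommand\qq{\mathfrak q}
\newcommand\ot{\otimes}
\newcommand\Cpt{\CC_{\mathrm{pt}}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Rep{Rep}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\gr{gr}
\setlist[enumerate]{label=\rm(\roman*),leftmargin=*}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Roman{mainthm}}
\newtheorem*{maincor}{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
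\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{On tensor categories of dimension $4p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $p$ be an odd prime. We show that a non-semisimple finite tensor category of Frobenius--Perron dimension $4p$, over an algebraically closed field of characteristic zero, is pointed or is a $\BZ_p$-extension of the representation category of the Sweedler algebra. There are exactly $2p+4$ such categories. This classifies the non-semisimple quasi-Hopf algebras of dimension $4p$ up to twist equivalence.
\end{abstract}
\maketitle

\section*{Introduction}
The ground field is algebraically closed of characteristic zero, and $p$ is an odd prime. The problem of classifying Hopf algebras by dimension extends to quasi-Hopf algebras and to finite tensor categories, where dimension means Frobenius--Perron dimension. The wider problem lacks two of the usual tools, namely the dual Hopf algebra and the eigenvalues of the antipode. Zhen, Liu and Yu \cite{ZLY} recently proved that Hopf algebras whose dimension is a product of two distinct primes are semisimple. Semisimplicity of tensor categories was then established in prime dimension by Etingof, Gelaki, Nikshych and Ostrik \cite{EGNO2}, and for products of two distinct primes by Etingof and Nikshych \cite{EN}.

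In dimension $4p$ there are non-semisimple examples. Write $H_4$ for the Sweedler algebra. For $\mu\in\{0,1\}$, let $\AH_\mu$ be the Hopf algebra generated by a group-like element $a$ and an element $y$ with
$$
a^{2p}=1,\quad y^2=\mu(1-a^2),\quad ay=-ya,\quad \Delta(y)=y\ot1+a\ot y .
$$
By \cite[Lemma A.1]{AN}, the non-semisimple Hopf algebras of dimension $4p$ which are pointed or dual to a pointed one are
\begin{equation}\label{eq:list}\tag{\dag}
H_4\ot\Bbbk[\BZ_p],\quad \AH_0,\quad \AH_0^*,\quad \AH_1,\quad \AH_1^* .
\end{equation}
Natale \cite{Na} showed that there are no other non-semisimple Hopf algebras of dimension $12$, and the main theorem of Cheng and Ng \cite{CN} says the same in dimension $4p$ for $p\le 11$. We remove the bound on $p$ and, above all, the assumption that the category comes from a Hopf algebra. Put $\SW=\Rep H_4$. A tensor category is \emph{pointed} if all its simple objects are invertible.

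\begin{mainthm}\label{t:I}
A non-semisimple finite tensor category of dimension $4p$ is pointed, or has a faithful $\BZ_p$-grading with trivial component $\SW$.
\end{mainthm}

The central group-like element $a^2$ defines a $\BZ_p$-grading of $\Rep\AH_\mu$. Multiplying the associator by a class $\omega\in H^3(\BZ_p,\Bbbk^\times)\cong\BZ_p$ gives a tensor category $(\Rep\AH_\mu)^\omega$. Modifications of this kind also appear in \cite{NW}.

\begin{mainthm}\label{t:II}
Up to tensor equivalence there are exactly $2p+4$ non-semisimple finite tensor categories of dimension $4p$:
\begin{enumerate}
\item three categories $\SW\boxtimes\mathrm{Vec}_{\BZ_p}^\omega$, with $\omega$ taken modulo $\Aut(\BZ_p)$;
\item the $2p$ categories $(\Rep\AH_0)^\omega$ and $(\Rep\AH_1)^\omega$;
\item the category $\Rep\AH_0^*\simeq\Rep\AH_1^*$.
\end{enumerate}
In particular, the non-semisimple quasi-Hopf algebras of dimension $4p$ form exactly $2p+4$ twist equivalence classes.
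\end{mainthm}

\begin{maincor}
For every odd prime $p$, the list \eqref{eq:list} contains all non-semisimple Hopf algebras of dimension $4p$.
\end{maincor}

The proof of Theorem \ref{t:I} produces a character of the Grothendieck ring which is congruent to the dimension modulo $p$, and uses it to find small projective objects. The idea of deriving such a congruence from a divisibility of traces, and then counting, is taken from \cite{ZLY}. There the Grothendieck ring acts on the dual Hopf algebra. We construct a substitute for this module by a trace identity of the type of Lefschetz reciprocity \cite{Po}, which also gives a non-semisimple form of the indicator formula of \cite{NS}. The object $Q$ and equation \eqref{eq:onE} below are analogues of the Frobenius--Perron object and the codegree identity of \cite{EGNO2,EN}. Formal codegrees go back to Ostrik \cite{Os}.

The theorems suggest a categorical form of the conjecture in \cite{CN}. We do not prove it for odd $q$, since our estimates depend on the smallness of the cofactor $4$.

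\begin{conj}
For distinct primes $p,q$, a non-semisimple finite tensor category of dimension $pq^2$ is pointed or has a faithful $\BZ_p$-grading.
\end{conj}

Section \ref{s:1} fixes notation and recalls known results. Section \ref{s:2} treats traces in an arbitrary integral tensor category. In Section \ref{s:3} we study a hypothetical counterexample to Theorem \ref{t:I}, and in Section \ref{s:4} we construct the character mentioned above. The main results are proved in Section \ref{s:5}.

\section{Notation and preliminaries}\label{s:1}
A finite tensor category is defined over a finitely generated field, so we may take the ground field to be $\BC$. Our conventions are those of \cite{EGNO}, and associators are suppressed. Gradings are faithful direct sum decompositions. A \emph{Serre subcategory} is a tensor subcategory closed under subquotients, extensions and duals.

For a finite tensor category $\CC$, let $R$ be the Grothendieck ring and $K_0$ the $R$-bimodule spanned by the projective objects. Let $d$ be the dimension, regarded also as a one-dimensional representation of $R$. For a simple object $V$ with projective cover $P(V)$, put $d_V=d(V)$ and $h_V=d(P(V))$, so that $\dim\CC=\sum_V d_Vh_V$. We write $\sigma(X)=X^{**}$. The group of invertible objects is $G$, and $\Cpt$ is the Serre subcategory which they generate.

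The following facts are in \cite[Chapters 4 and 6]{EGNO}. Projective objects are injective, they form an ideal closed under duality, and $\Ext^1(\one,\one)=0$. The socle $D$ of $P(\one)$ is invertible, and the socle of $P(V)$ is the product of $D$ with a double dual of $V$. Hence $h_{V^*}=h_V$, and $h_V\ge2d_V$ unless $V$ is projective. If $U$ is a non-invertible composition factor of $P(\one)$, then $[P(U):D]=[P(\one):U]>0$, so
\begin{equation}\label{eq:hU}
h_U\ge 2d_U+1
\end{equation}
(cf.\ \cite[Section 1]{CN}). If $\CC$ is integral, the regular object $\Omega=\bigoplus_V P(V)^{\oplus d_V}$ satisfies
$$
X\ot\Omega\cong\Omega\ot X\cong\Omega^{\oplus d(X)},\qquad \Omega^*\cong\Omega,\qquad [\Omega:V]=h_V .
$$
The norm $\|\sum a_VV\|=\sum|a_V|d_V$ on $R\ot\BC$ is submultiplicative. Therefore, in any representation of $R$, the eigenvalues of an object $X$ have absolute value at most $d(X)$, and $X$ acts as a scalar if they all equal $d(X)$.

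\begin{thm}\label{t:known}\mbox{}
\begin{enumerate}
\item \cite{EO} The dimension of a tensor subcategory of $\CC$, or of the target of a surjective tensor functor from $\CC$, divides $\dim\CC$.
\item \cite{EGNO2,EN} If $\dim\CC$ is a prime or a product of two distinct primes, then $\CC$ is semisimple.
\item \cite{EGO,EGNO} A fusion category of prime dimension is pointed. A non-pointed integral fusion category of dimension $2p$ has two invertible objects and $(p-1)/2$ simple objects of dimension $2$.
\item \cite{EG1} If $\CC$ is pointed and $|G|=2$, then $\dim\CC$ is a power of $2$. If $\CC$ is integral, non-semisimple and of dimension $4$, then $\CC\simeq\SW$.
\item \cite{ENO1} There is a tensor isomorphism $\sigma^2\cong D\ot-\ot D^{-1}$.
\end{enumerate}
\end{thm}

\begin{lem}\label{l:sub}
Let $\CC$ be non-semisimple of dimension $4p$. Then $\CC$ is integral, and each proper non-semisimple tensor subcategory is equivalent to $\SW$. Every non-trivial grading of $\CC$ has group $\BZ_p$ and trivial component $\SW$.
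\end{lem}
\begin{proof}
The components of a grading have equal dimensions, and the trivial one contains $P(\one)$. By Theorem \ref{t:known}(ii), a non-trivial grading group has order $p$.

We have $4p=\sum_{U,V}[P(V):U]d_Ud_V$, and each $d_Ud_V$ dominates its Galois conjugates. Thus $d_Ud_V\in\BZ$ whenever $[P(V):U]>0$. By the linear independence of square roots, the class of $d_V^2$ in $\BQ^\times/\BQ^{\times2}$ defines a grading by a $2$-group. This grading is trivial, so $\CC$ is integral. The rest follows from Theorem \ref{t:known}.
\end{proof}

By Theorem \ref{t:known}(v), $\sigma$ generates an action of the cyclic group of order $2\ord(D)$. The equivariantization $\widetilde\CC$ is pivotal \cite[Section 2]{EN}. Each simple object of $\widetilde\CC$ lies over the sum of a $\sigma$-orbit of simple objects, and its projective cover lies over the sum of their projective covers. Two simple objects over the same orbit differ by a character of the cyclic group. The pivotal dimension $\operatorname{qd}$ is a character of the Grothendieck ring of $\widetilde\CC$, and it vanishes on projective objects if $\CC$ is not semisimple.

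We fix primes $\pp$ and $\qq$ of $\overline\BQ$ above $p$ and $2$.

\begin{lem}\label{l:parity}
Let $\CC$ be integral and non-semisimple, with $G$ a $2$-group. If $d$ is the only simple module of $R\ot\overline{\mathbb F}_2$, then every projective object $X\cong X^{**}$ has even dimension.
\end{lem}
\begin{proof}
By the description above, $\operatorname{qd}$ modulo $\qq$ factors through the ring of invariants $R^\sigma$, and it vanishes on $X$. But $R^\sigma\ot\overline{\mathbb F}_2$ is a subalgebra of a local algebra, so its only character is $d$.
\end{proof}

\section{Traces on the Grothendieck ring}\label{s:2}
In this section $\CC$ is any integral finite tensor category, of dimension $n$. We construct an $R$-module of dimension $n$ with traces divisible by $n$, and draw arithmetic consequences.

Let $F,F'$ be linear endofunctors of the category of projective objects. Let $A(F)$ be spanned by symbols $[f]$, linear in $f:P\to FP$, subject to $[fh]=[F(h)f]$ for $h:P\to P'$ and $f:P'\to FP$. Similarly, let $B(F')$ be spanned by symbols $[g]$ for $g:F'P\to P$, subject to $[hg]=[gF'(h)]$. Both spaces are finite-dimensional. A natural transformation $c:F'F\to FF'$ defines operators
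\begin{equation}\label{eq:ops}
[f]\mapsto[c_PF'(f)]\ \text{ on }A(F),\qquad [g]\mapsto[F(g)c_P]\ \text{ on }B(F').
\end{equation}

\begin{lem}\label{l:recip}
Let $F=U\ot-\ot V$ with $V$ projective. Then $\dim A(F)$ and $\dim B(F)$ equal the trace of $x\mapsto UxV$ on $R$. For all $F'$ and $c$, the two operators \eqref{eq:ops} have the same trace.
\end{lem}
\begin{proof}
Write $\CC$ as the category of modules over an algebra $\Lambda$, and $F=Y\ot_\Lambda-$ for a bimodule $Y$. As $F$ is exact with projective values,
$$\Ext^1_{\Lambda\text{-}\Lambda}(Y,\Hom_\BC(X,X'))=\Ext^1(FX,X')=0$$
for all simple $X,X'$. So $Y$ is a projective bimodule, and $F$ is a direct sum of functors $F_0=P_1\ot_\BC\Phi(-)$, where $\Phi=\Hom(P_2,-)$ and $P_1,P_2$ are projective. The Yoneda lemma gives $A(F_0)=\Phi(P_1)$ and $B(F_0)=\Phi(P_1)^*$, and $\dim\Phi(P_1)$ is also the trace of $F_0$ on $R$.

The functor $F$ is a summand of a single $F_0$. Extending $c$ by zero, we may assume $F=F_0$. Then $c=\sum_i a_i\ot b_i$ with $a_i:F'P_1\to P_1$ and $b_i:\Phi\to\Phi F'$. The first operator is $\sum_i\Phi(a_i)b_i$ on $\Phi(P_1)$. The second is $[g]\mapsto\sum_i\Tr(\Phi(g)b_i)[a_i]$. Both have trace $\sum_i\Tr(\Phi(a_i)b_i)$.
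\end{proof}

Abbreviate $A(V)=A(-\ot V)$ and $B(U,V)=B(U\ot-\ot V)$. An object $X$ acts on $A(V)$ by $[f]\mapsto[X\ot f]$, and on $B(U,\one)$ by $[g]\mapsto[g\ot X]$. These are actions of $R$, because an exact sequence splits after tensoring with a projective object, and the symbol of a block triangular morphism is the sum of the symbols of its diagonal blocks. For projective $V$, Lemma \ref{l:recip} gives
\begin{equation}\label{eq:rec1}
\Tr(U\mid A(V))=\Tr(V\mid B(U,\one)).
\end{equation}

Define $\rho[f]=[f\ot V]$ on $A(V^{\ot k})$ and $\theta[g]=[g\ot V]$ on $B(U,V)$. The defining relations give $[F(f)]=[f]$ and $[F'(g)]=[g]$. Hence $\rho^k=1$ and $\theta^{-1}[g]=[U\ot g]$. Clearly $\rho$ commutes with $R$. For projective $V$ and $k\ge1$ we have
\begin{equation}\label{eq:rec2}
\begin{aligned}
\Tr(U\rho\mid A(V^{\ot k}))&=\Tr(\theta^k\mid B(U,V)),\\
\Tr(U\rho^{-1}\mid A(V^{\ot k}))&=\Tr(\theta^{-k}\mid B(U,{}^*V)).
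\end{aligned}
\end{equation}
The first formula is Lemma \ref{l:recip} for $F=-\ot V^{\ot k}$, $F'=U\ot-\ot V$ and $c=\mathrm{id}$. For the second, take $F'=U\ot-\ot{}^*V$, and let $c$ be induced by the evaluation and coevaluation
$$V^{\ot k}\ot{}^*V\to V^{\ot(k-1)}\to{}^*V\ot V^{\ot k}.$$
By the zigzag identity, the first operator in \eqref{eq:ops} is $U\rho^{-1}$. If we replace $g$ by its mate $\hat g:U\ot P\to P\ot V$, the second operator becomes $[\hat g]\mapsto[\hat g\ot V^{\ot k}]$. This is $\theta^{-k}$, since the defining relation with $h=\hat g$ gives $[\hat g\ot V]=[U\ot\hat g]$.

The next lemma is a version of Vafa's theorem (cf.\ \cite{Et}).

\begin{lem}\label{l:vafa}
There is an integer $N\geq1$, all of whose prime factors divide $n$, such that $\theta^N$ is unipotent on $B(U,V)$ for all projective $U,V$.
\end{lem}
\begin{proof}
Since $\theta$ is natural in $U$ and $\theta^{-1}$ is natural in $V$, it suffices to treat $B(\Omega,\Omega)$. Let $\lambda$ be an eigenvalue of $\theta^{-1}$ there, of multiplicity $m$, and let $\ell\nmid n$ be a prime. Choose a finitely generated field $k_0$, containing $\lambda$ and the $\ell$-th roots of unity, over which $\Lambda$, the functors $\Omega\ot-$ and $-\ot\Omega$, and their commutation isomorphism are defined.

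Let $a=\ell^r$. On $B(\Omega^{\ot a},\Omega)$, the operator $\theta^{-1}$ is the $a$-th power of $[g]\mapsto[\Omega\ot g]$, which is defined over $k_0$. The multiplicity of $\lambda$ on this space is $n^{a-1}m$. Every $a$-th root of $\lambda$ has $\ell$-power degree over $k_0$, so one of them has degree dividing $m$. Taking norms, $\lambda^m$ is an $\ell^r$-th power in $k_0$ for every $r$. Hence $\lambda$ is a root of unity. Only finitely many roots of unity have degree at most $m$ over $k_0$, so $\ell\nmid\ord(\lambda)$.
\end{proof}

From now on $E$ denotes an irreducible complex representation of $R$, with character $\chi_E$. Let $m_E$ be its multiplicity as a composition factor of $M=A(\Omega)$, and put
$$\tau=\frac1n\sum_E m_E\chi_E,\qquad s=m_d=\tau(\Omega).$$
Here we have used that the central idempotent $\Omega/n$ kills every $E\ne d$.

\begin{prop}\label{p:tau}\mbox{}
\begin{enumerate}
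\item $\sum_E m_E\dim E=n$, and $m_E>0$ for all $E$.
\item $\tau$ takes non-negative integer values on objects. In particular, Galois conjugate representations have the same $m_E$.
\item If some projective object acts non-trivially on $E$, there is a linear combination $\tau_E$ of irreducible characters which takes non-negative integer values on objects and has $\tau_E(\Omega)=m_E$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Lemma \ref{l:recip} gives $\dim M=n$. The epimorphism $\Omega\to\one$ induces a surjection $M\to A(\one)$. The symbols $[\mathrm{id}_P]$ span a copy of the faithful module $K_0\ot\BC$ in $A(\one)$, as one sees by taking traces on the spaces $\Hom(P,V)$.

(ii) By \eqref{eq:rec1}, $\tau(U)$ is the rank of $\Omega/n$ on $B(U,\one)$.

(iii) Let $\epsilon\in R\ot\BC$ be a primitive idempotent belonging to $E$. It lies in the ideal spanned by projective objects, so ${}^*\epsilon=\sum a_iV_i$ with $V_i$ projective. By \eqref{eq:rec1}, $\tau_E(U)=\sum a_i\Tr(U\mid A(V_i))$ is the rank of ${}^*\epsilon$ on $B(U,\one)$. The map $[g]\mapsto[g^*]$ identifies $B(\Omega,\one)$ with $M$, and the action of $x$ with that of $x^*$. So $\tau_E(\Omega)=m_E$.
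\end{proof}

Fix a prime of $\overline\BQ$ above a prime $\ell$. The composition factors of the reduction of $E$ will be called its \emph{constituents}. Let $W_\ell$ be the ring of Witt vectors of $\overline{\mathbb F}_\ell$. If $\phi$ is a simple module of $R\ot\overline{\mathbb F}_\ell$, with primitive idempotent $f\in R\ot W_\ell$, then
\begin{equation}\label{eq:mphi}
m(\phi):=\sum_E m_E[E:\phi]=n\tau(f)\quad\text{is divisible by the $\ell$-part of $n$.}
\end{equation}
Note that $\sum_\phi m(\phi)\dim\phi=n$.

For $P\in K_0$ put $\mu(P)=\dim\Hom(P,\one)$. The pairing $\mu(Px)=\mu(x^{**}P)$ between $K_0$ and $R$ is perfect, with dual bases $P(V^*)$ and $V$. For a linear combination $\vartheta$ of irreducible characters, let $Q_\vartheta=\sum_V\vartheta(V)P(V^*)$. Then $\mu(Q_\vartheta x)=\vartheta(x)$, and since $\vartheta$ is a trace,
\begin{equation}\label{eq:central}
x^{**}Q_\vartheta=Q_\vartheta x,\qquad d(Q_\vartheta)=\vartheta(\Omega).
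\end{equation}
Write $Q_E=Q_{\chi_E}$. We have $Q_Ex=0$ whenever $x$ kills $E$, so $Q_E$ kills every $E'\ne E$.

The element $Q=Q_\tau$ is a projective object of dimension $s$. The object $T=\bigoplus_VP(V^*)\ot V$ has dimension $n$, and it equals $Q_\vartheta$ for the character $\vartheta=\sum r_E\chi_E$ of right multiplication on $R$. Here $r_E\ge\dim E$. Thus
\begin{equation}\label{eq:onE}
Q=\frac{m_E}{n}\,Q_E\quad\text{and}\quad T=r_EQ_E\qquad\text{as operators on }E.
\end{equation}
By \eqref{eq:central}, $Q$ is zero or invertible on $E$. In the second case we call $E$ \emph{regular}. It also follows from \eqref{eq:central} that $z=Q^*Q$ is central in $R$.

\begin{prop}\label{p:cyc}
If $E$ is regular, then $\chi_E(X)\in\BQ(\zeta_N)$ and $\chi_E(X^*)=\overline{\chi_E(X)}$ for all objects $X$.
\end{prop}
\begin{proof}
By \eqref{eq:central}, the annihilator of $E$ is $\sigma$-stable and kills $Q_E$ on both sides. So $\End(E)$ is a direct factor of $R\ot\BC$, and its unit $\epsilon$ is a linear combination of projective objects. Let $V$ be projective. Apply \eqref{eq:rec2} with $k=N$, extended linearly to $U=\epsilon$. Lemmas \ref{l:recip} and \ref{l:vafa} give
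$$
\Tr(\epsilon\rho\mid A(V^{\ot N}))=\dim E\cdot\chi_E(V),\qquad
\Tr(\epsilon\rho^{-1}\mid A(V^{\ot N}))=\dim E\cdot\chi_E({}^*V).
$$
As $\rho^N=1$, both assertions hold for projective objects. They hold in general because an irreducible character is determined by its restriction to any ideal on which it does not vanish.
\end{proof}

A \emph{family} is an orbit of irreducible representations under the inertia group of $\pp$. Its members have the same constituents modulo $\pp$. Let $e_E$ be the size of the family of $E$. We end the section with an adaptation of Brauer's theory of blocks of defect one \cite{Br}.

\begin{lem}\label{l:brauer}
Suppose that $p$ divides $n$ exactly once. Let $\phi$ be a constituent modulo $\pp$ of some $E$ with $p\nmid e_Em_E$, and suppose that $z$ is non-zero on $\phi$. Then $\phi$ occurs in exactly two families. It has multiplicity one in their members $E'$, and these satisfy $p\nmid e_{E'}m_{E'}$.
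\end{lem}
\begin{proof}
Let $R'$ be the largest direct factor of $R\ot W_p$ on which $z$ is invertible. Since $K_0z\subset RQ=QR$, the form $\tau(xy)=\mu(Qxy)$ is perfect on $R'$. As $\tau$ kills the radical, $R'[1/p]$ is semisimple.

Let $f$ be a primitive idempotent belonging to $\phi$. The local ring $L=fR'f$ is a self-dual order in $\prod_iM_{a_i}(F_i)$. Here $i$ runs through the families in which $\phi$ occurs, $a_i$ is its multiplicity, and $F_i$ is totally ramified of degree $e_i$ over $W_p[1/p]$. Choose a maximal order $\Gamma=\prod M_{a_i}(O_i)$ containing $L$. Its dual lattice is
$$\Gamma^\vee=\prod_i p\,m_i^{-1}\mathfrak D_i^{-1}M_{a_i}(O_i)\subset L,$$
where $\mathfrak D_i$ is the different. The ideal $p\,m_i^{-1}\mathfrak D_i^{-1}$ is maximal if $p\nmid e_im_i$, and equals $O_i$ otherwise. In the latter case the $i$-th factor would be the only one, because $L$ is local, and this contradicts the assumption on $E$.

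So $L/\Gamma^\vee$ is a local subalgebra of $\prod M_{a_i}(\overline{\mathbb F}_p)$ of half the dimension. Its radical can be made strictly triangular, whence $\frac12\sum a_i^2\le1+\sum\binom{a_i}2$, that is, $\sum a_i\le2$. Finally $p$ divides $\sum a_ie_im_i$ by \eqref{eq:mphi}, so there are two factors.
\end{proof}

\section{Non-semisimple tensor categories of dimension $4p$}\label{s:3}
Until the end of the proof of Theorem \ref{t:I}, \emph{we assume that $\CC$ is non-semisimple of dimension $4p$, is not pointed, and has no non-trivial grading}. By Lemma \ref{l:sub}, it suffices to reach a contradiction. This section restricts the small simple objects of $\CC$ and the multiplicities $m_E$.

\begin{lem}\label{l:G}
We have $|G|\in\{1,2,4\}$. Either $h_\one=2$, $\Cpt=\SW$ and $G=\{\one,D\}$, or $h_\one\ge4$ and $P(\one)$ has a non-invertible composition factor.
\end{lem}
\begin{proof}
The alternative follows from Lemma \ref{l:sub} applied to $\Cpt$. For simple $V$, the object $P(V)\ot{}^*V$ has $P(\gamma)$ as a summand for each $\gamma\in G$ with $\gamma\ot V\cong V$. So every $G$-orbit of simple objects contributes at least $|G|h_\one$ to $4p$. There are at least two orbits, so $|G|<p$ if $h_\one\ge4$. Also $|G|$ divides $4p$.
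\end{proof}

\begin{lem}\label{l:fermion}
Suppose $h_\one=2$, and let $V$ be simple with $V^{**}\cong V\cong D\ot V$. Then $V\ot V^*\cong W\oplus(D\ot W)$ for some object $W$. Moreover, $d_V$ is even and at least $4$.
\end{lem}
\begin{proof}
This is the familiar argument for objects fixed by a fermion. Choose isomorphisms $l:D\ot V\to V$ and $u:V\to V^{**}$, and let $\iota$ be the pivotal structure of $\SW$. Then $l^{**}(\iota_D\ot u)=\nu\,ul$ for a scalar $\nu$. Since $l(D\ot l)$ is induced by an isomorphism $D\ot D\to\one$, we have $\nu^2=1$. Identify $\sigma^2V$ with $V$ by $u^{**}u$, and $\sigma^2|_\SW$ with the identity by $\iota^{**}\iota$. Then $\sigma^2(l)=l$.

Theorem \ref{t:known}(v) gives isomorphisms $c_X:D\ot X\to\sigma^2(X)\ot D$, natural and multiplicative in $X$. On $\SW$ they form a half-braiding. The only Yetter--Drinfeld structure on the sign representation of $H_4$ has self-braiding $-1$, so $c_D=-1$. Naturality with respect to $l$ now reads
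$$c_V(D\ot l)=-(l\ot D)(D\ot c_V).$$
Hence $r=lc_V^{-1}:V\ot D\to V$ satisfies $r(l\ot D)=-l(D\ot r)$. Choose an isomorphism $l':V^*\to D\ot V^*$. The automorphism $J=(r\ot V^*)(V\ot l')$ of $V\ot V^*$ satisfies
$$J(l\ot V^*)=-(l\ot V^*)(D\ot J).$$
Its generalized eigenobjects therefore satisfy $D\ot W_\lambda\cong W_{-\lambda}$. This gives the decomposition, and $d_V$ is even.

Suppose $d_V=2$. Then $W$ has an invertible composition factor, so $V\ot V^*\in\SW$. Likewise $V^*\ot V\in\SW$. Put $\CC_0=\SW$. For $k>0$, let $\CC_k$ consist of the objects whose composition factors occur in $V^{\ot k}$, and let $\CC_{-k}=\CC_k^*$. Then $\CC_k\ot\CC_{k'}\subset\CC_{k+k'}$. For simple $X,Y\in\CC_k$, the object $Y$ is a quotient of $(Y\ot X^*)\ot X$ with $Y\ot X^*\in\SW$. So two of the $\CC_k$ which share a simple object coincide. Also $P(X)$ is a summand of $P(\one)\ot X\in\CC_k$. The sum of the $\CC_k$ is $\CC$ by Lemma \ref{l:sub}. We have obtained a non-trivial grading, a contradiction.
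\end{proof}

\begin{lem}\label{l:two}
No simple projective object $V$ of dimension $2$ satisfies $V^{**}\cong V$.
\end{lem}
\begin{proof}
Such a $V$ is the socle of $P(V)$, so $D\ot V\cong V$. By Lemma \ref{l:fermion}, $h_\one\ge4$. Hence $V\ot V^*\cong P(\one)$, with composition factors $\one,U,\one$, where $U$ is self-dual of dimension $2$. Lift $V$ to $\widetilde V\in\widetilde\CC$. The projective object $\widetilde V\ot\widetilde V^*$ has the unit as a subobject and as a quotient, so its middle factor has $\operatorname{qd}(\widetilde U)=-2$. It follows that $|\operatorname{qd}(X)|=d(X)$ for every composition factor $X$ of a tensor power of $\widetilde U$. The Serre subcategory generated by $U$ contains $P(\one)$, so it is $\CC$ by Lemma \ref{l:sub}. Thus some such $X$ lies over $V$. It is projective, so $\operatorname{qd}(X)=0$, a contradiction.
\end{proof}

\begin{cor}\label{c:orbits}\mbox{}
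\begin{enumerate}
\item Each $\sigma$-orbit of non-invertible simple objects has $\sum h_V\ge3$ and $\sum d_Vh_V\ge8$.
\item Every proper Serre subcategory lies in $\Cpt$.
\item Let $\mathcal E$ be a set of regular representations different from $d$, and let $\delta=\sum_{E\in\mathcal E}\dim E$. Then $\delta\le(p+1)/2$. If $G$ acts trivially on them, there are at least $\delta$ $\sigma$-orbits of non-invertible simple objects.
\end{enumerate}
\end{cor}
\begin{proof}
(i) follows from Lemma \ref{l:two}.

(ii) By Lemma \ref{l:sub} and Theorem \ref{t:known}, a counterexample is a non-pointed fusion category of dimension $2p$. Its simple objects are $\sigma$-fixed, so they contribute at least $4+8(p-1)/2=4p$ to $\dim\CC$. They are then all the simple objects of $\CC$, which is impossible.

(iii) By (i) and Lemma \ref{l:G}, the rank of $R^\sigma$ is at most $|G|+(4p-|G|h_\one)/8\le(p+4)/2$. On $\End(E)$, $\sigma$ acts as conjugation by $Q$, so $\dim\End(E)^\sigma\ge\dim E$. Now $R^\sigma\ot\BC$ maps onto $\BC\times\prod_{\mathcal E}\End(E)^\sigma$, whence $1+\delta\le(p+3)/2$. If $G$ acts trivially, all invertible objects map to $1$, which gives the last claim.
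\end{proof}

\begin{lem}\label{l:beta}
Let $E\ne d$ be regular with $p\nmid m_E$, and let $\beta$ be an eigenvalue of $4Q/m_E$ on $E$. Then $\beta$ is a non-zero algebraic integer, and the following hold.
\begin{enumerate}
\item If $\dim E=1$, all conjugates of $\beta$ have absolute value less than $4$, and $p\beta$ is divisible by the different of the field $K$ of values of $\chi_E$.
\item If $\dim E\ge2$, then $\beta=2$, or all conjugates of $\beta$ have absolute value less than $2$.
\item $m_E$ is even. If $m_E\equiv2\pmod4$, then $\beta/2$ is an algebraic integer.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:onE}, $p\beta$ is an eigenvalue of $Q_E$. So $p\beta$ and $m_E\beta/4$ are algebraic integers, and hence so is $\beta$. The conjugates of $\beta$ arise in the same way from those of $E$.

(i) Write $\chi=\chi_E$, so that $p\beta=\sum_V\chi(V)\chi(P(V^*))$. If $|p\beta|\geq4p$, then $|\chi(V)|=d_V$ and $|\chi(P(V))|=h_V$ for all $V$. In that case $V\mapsto\chi(V)/d_V$ is a non-trivial grading. For $w$ in the inverse different we have
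$$wp\beta=\sum_V\Tr_{K/\BQ}(w\chi(V))\,\chi(P(V^*)),$$
because $\chi(Q_{\chi'})=0$ for the other conjugates $\chi'$ of $\chi$. The right side is integral.

(ii) The number $\lambda=r_Ep\beta$ is an eigenvalue of $T$, and $r_E\ge2$. Since $\one$ is a composition factor of $T$, we have $|\lambda-1|\le4p-1$. So $|\beta|<2$ unless $\beta=2$.

(iii) The number $\gcd(m_E,4)\beta/4$ is an algebraic integer, while $\beta/4$ is not, by (i) and (ii).
\end{proof}

\begin{lem}\label{l:j}
Let $\mathcal O$ be a Galois orbit of regular representations, different from $d$, whose only constituent modulo $\pp$ is $d$. Put $\delta=\sum_{E\in\mathcal O}\dim E$ and
$$j=\frac1p\Big(\delta d-\sum_{E\in\mathcal O}\chi_E\Big).$$
Then $G$ acts trivially on each $E\in\mathcal O$, the number $j(V)$ is a positive integer for each non-invertible simple $V$, and
\begin{equation}\label{eq:count}
\sum_V j(V)h_V=4\delta .
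\end{equation}
\end{lem}
\begin{proof}
The eigenvalues of an element of $G$ are roots of unity of $2$-power order congruent to $1$ modulo $\pp$, so $G$ acts trivially. Clearly $j$ takes non-negative integer values on objects, and $j(\Omega)=4\delta$. We have $j(X)=0$ exactly when $X$ acts by the scalar $d(X)$ on each $E\in\mathcal O$. By Proposition \ref{p:cyc}, such objects form a proper Serre subcategory. Apply Corollary \ref{c:orbits}(ii).
\end{proof}

\section{A character congruent to the dimension}\label{s:4}
We keep the assumptions of Section \ref{s:3}. Congruences of algebraic numbers are taken modulo $\pp$ unless a modulus is given. The aim of the section is the following statement.

\begin{prop}\label{p:chi}
There is a regular one-dimensional representation $\chi\ne d$ of $R$, with values in $\BQ(\zeta_p)$, such that $\chi\equiv d$.
\end{prop}

One lemma is needed first.

\begin{lem}\label{l:sqrt2}
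Let $\psi\ne d$ be regular of dimension one, with field of values $K$. Put $e=e_\psi$ and $\beta=4\psi(Q)/m_\psi$. Suppose that $p\nmid em_\psi$, that $\bar\psi$ is in the family of $\psi$, and that $|\beta|^2\equiv16e^2$. Then $e\mid p-1$. Moreover, $p$ is totally ramified in $K$, unless $p=7$, $e=2$ and $[K:\BQ]\ge4$.
\end{lem}
\begin{proof}
The field $K$ is abelian, and $e$ is the ramification index of $p$, so $p-1=et$ for an integer $t$. By Lemma \ref{l:vafa} and Proposition \ref{p:cyc}, the inertia field of $p$ lies in some $\BQ(\zeta_{2^a})$. It is real by hypothesis, so if it is not $\BQ$, it contains $\sqrt2$. In that case Lemma \ref{l:beta}(i) shows that $|\beta|^2/8$ is an algebraic integer with all conjugates in $(0,2)$. Hence $|\beta|^2=8$ and $2e^2\equiv1$. Multiplying by $t$, we find that $et+1$ divides $t+2e$. This forces $t=3$ and $e=2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:chi} when $p\nmid s$]
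Apply Lemma \ref{l:brauer} to the constituent $d$, on which $z$ acts by $s^2$. Exactly one family other than $\{d\}$ contains this constituent. Let $E$ be a member, and put $e=e_E$ and $x=m_E$. Then $p\nmid ex$ and $s+ex\equiv0$. The central element $z$ acts on $E$ by a scalar congruent to $s^2$, so $E$ is regular. By uniqueness, the dual representation of $E$ lies in the same family. Let $\beta$ be an eigenvalue of $4Q/x$ on $E$ with $\beta\equiv4s/x\equiv-4e$.
\medskip

\noindent(i) \emph{$\dim E=1$.} Suppose not. Then $E$ has a constituent $\phi\ne d$. By Lemma \ref{l:brauer}, $\phi$ occurs in exactly one more family, with a regular member $\psi$, say. Put $e'=e_\psi$ and $x'=m_\psi$. Both $x$ and $x'$ are even by Lemma \ref{l:beta}, so $2p$ divides $m(\phi)=ex+e'x'$. The same applies to every constituent other than $d$ of $E$ or $\psi$, while $m(d)\ge p$. Hence $\phi$ is the only such constituent, and
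$$\dim\phi=\dim\psi=1,\qquad\dim E=2,\qquad ex+e'x'=2p .$$
Corollary \ref{c:orbits}(iii) gives $2e+e'\le(p+1)/2$. In particular, neither $2e$ nor $2e'$ is congruent to $\pm1$.

If $x\equiv2\pmod4$, then $\beta=2$ by Lemma \ref{l:beta}, so $2e\equiv-1$. Therefore $4\mid x$. It follows that $e'$ is odd and $x'\equiv2\pmod4$, so $u=2\psi(Q)/x'$ is an algebraic integer. We have
$$|u|^2=4\psi(z)/x'^2\equiv4s^2/x'^2\equiv4e'^2 .$$
The constituent $\phi$ is self-dual by uniqueness, so Lemma \ref{l:sqrt2} applies to $\psi$. Its field of values has odd degree $e'$, and is thus a real subfield of $\BQ(\zeta_p)$. All conjugates of $u\neq0$ lie in $(-2,2)$. By Kronecker's theorem, $u=\pm1$ or $u$ generates $\BQ(\zeta_p+\zeta_p^{-1})$. The first alternative gives $2e'\equiv\pm1$, and the second gives $e'\geq(p-1)/2$. Both were excluded.
\medskip

\noindent(ii) \emph{The field $K$ of values of $\chi=\chi_E$ lies in $\BQ(\zeta_p)$.} Lemma \ref{l:sqrt2} applies to $\chi$. The group $G$ acts trivially, as $\chi\equiv d$. In the exceptional case of the lemma, Corollary \ref{c:orbits} gives $28\ge4\cdot8$, which is false. So $p$ is totally ramified in $K$, and Lemma \ref{l:j} applies with $\delta=e$.

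Suppose that $2$ ramifies in $K$. Its inertia group is a $2$-group, so all algebraic integers of $K$ have even trace. Then $j$ takes even values, and \eqref{eq:count} and Corollary \ref{c:orbits} give $4e\ge2\cdot3e$. So $K$ is ramified only at $p$, with degree dividing $p-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:chi} when $p\mid s$]
Let $\NN$ be the set of $E\ne d$ having $d$ as a constituent modulo $\pp$.
\medskip

\noindent(i) \emph{Some $h_V$ is prime to $p$.} Otherwise $\sum_V d_V(h_V/p)=4$, so there is a single non-invertible simple object $V$, with $h_V=p$ and $d_V\in\{2,3\}$. If $|G|=2$, then $P(V)$ is $G$-stable, so $h_V$ is even. Thus $G$ is trivial, and $h_\one=(4-d_V)p$. We have $P(\one)\ot V\cong P(V)^{\oplus a}$ with $a=[V\ot V^*:\one]$. For $d_V=2$ this gives $a=4$, which is impossible since $\Ext^1(\one,\one)=0$. For $d_V=3$ it gives $V^2=3+2V$ in $R$. Then $R/2R$ is local and $h_\one=p$ is odd, contrary to Lemma \ref{l:parity}.

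By (i), the idempotent $\Omega/4p$ is not $p$-integral. So $\NN$ is not empty, and $s\le3p$. Also, some projective object acts non-trivially on each $E\in\NN$, so $\tau_E$ is defined. We will use the following consequence of \eqref{eq:central} and \eqref{eq:onE}:
\begin{itemize}
\item[($*$)] if an integer-valued linear combination $\vartheta$ of irreducible characters has $p\nmid\vartheta(\Omega)$, then every $E\in\NN$ is regular.
\end{itemize}
Indeed, $Q_\vartheta$ has a non-zero eigenvalue on $E$, and it acts there as a multiple of $Q_E$.
\medskip

\noindent(ii) \emph{$p\mid m_E$ for all $E\in\NN$.} Suppose that $\NN'=\{E\in\NN: p\nmid m_E\}$ is not empty. Apply ($*$) to $\tau_E$ with $E\in\NN'$. We see that the members of $\NN'$ are regular, so their multiplicities are even. By \eqref{eq:mphi}, $\sum_{\NN'}m_E[E:d]\ge2p$.

The representations with $p\mid m_E$ also contribute at least $2p$ to $\dim M$. This is clear if $s\ge2p$. If $s=p$, then \eqref{eq:mphi} for $\ell=2$ provides $E_0\ne d$ with $m_{E_0}$ odd, having $d$ as a constituent modulo $\qq$. It is regular because $s$ is odd, so $p\mid m_{E_0}$ by Lemma \ref{l:beta}(iii).

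Therefore $\NN'$ consists of all $E$ with $p\nmid m_E$, their only constituent is $d$, and $\sum_{\NN'}m_E\dim E=2p$. In particular $\NN'$ is Galois stable. Let $\delta$ be the least total dimension of a Galois orbit in $\NN'$. If there is only one orbit, then $p\mid\delta$, contrary to Corollary \ref{c:orbits}(iii). Otherwise Corollary \ref{c:orbits} and \eqref{eq:count} give $4\delta\ge3\cdot2\delta$, which is again false.
\medskip

\noindent(iii) Take $E\in\NN$, and let $\delta$ be the total dimension of its Galois orbit. If $\delta=1$, then ($*$) applies to $(d-\chi_E)/p$, and we may take $\chi=\chi_E$. So assume $\delta\ge2$. Then $m_E=p$.

Suppose that all multiplicities $m_{E'}$ are divisible by $p$. By \eqref{eq:mphi}, $d$ is then the only simple module modulo $\qq$. The projective object $X=Q_{\tau_E}$ has odd dimension $p$, so it is invertible in $R\ot\BQ$. By \eqref{eq:central}, $\sigma$ is an inner automorphism of $R\ot\BQ$. Thus $\tau_E$ is $\sigma$-invariant and $X^{**}\cong X$, contrary to Lemma \ref{l:parity}.

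It follows that $s=p$, $\delta=2$, and all remaining multiplicities are less than $p$. The remaining multiplicities which belong to regular representations are even. By \eqref{eq:mphi} for $\ell=2$, exactly one of the two constituents modulo $\qq$ of the orbit of $E$ equals $d$. In particular $E$ is regular. If $\dim E=2$, then $z$ is non-zero on the other constituent $\phi$, so $m(\phi)$ is odd, contrary to \eqref{eq:mphi}. Hence $\chi_E$ is one-dimensional with values in a quadratic field. This field is unramified at $2$, because the two conjugates differ modulo $\qq$. By Proposition \ref{p:cyc} it lies in $\BQ(\zeta_p)$, and we take $\chi=\chi_E$.
\end{proof}

\section{Proofs of the main theorems}\label{s:5}
We first combine Proposition \ref{p:chi} with the count \eqref{eq:count} to reach the desired contradiction.

\begin{proof}[Proof of Theorem \ref{t:I}]
Let $K\subset\BQ(\zeta_p)$ be the field of values of $\chi$, of degree $e$, and write $p=et+1$. Let $\eta_1,\dots,\eta_e$ be its Gauss periods. The numbers $t-\eta_i$ form a $\BZ$-basis of the prime of $K$ above $p$, and
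$$\Tr_{K/\BQ}(t-\eta_i)=p,\qquad \Tr_{K/\BQ}\big((t-\eta_i)(t-\bar\eta_{i'})\big)=p(t+\delta_{ii'}).$$
For an object $X$, write $y_X=d(X)-\chi(X)=\sum k_i(t-\eta_i)$. The function of Lemma \ref{l:j} is $j(X)=\sum k_i$, and Proposition \ref{p:cyc} gives
\begin{equation}\label{eq:jj}
j(X\ot X^*)=2d(X)j(X)-t\,j(X)^2-\sum k_i^2 .
\end{equation}

A \emph{class} is an orbit of non-invertible simple objects under $\sigma$ and left multiplication by $G$. The numbers $d_V$, $h_V$ and $y_V$ are constant on a class. Its \emph{cost} is the sum of $j(V)h_V$ over its members. The costs add up to $4e$ by \eqref{eq:count}. The $y_V$ span $K$, since $d$ and the conjugates of $\chi$ are linearly independent. So there are at least $e$ classes, and $4p\ge4+8e$ gives $t\ge2$. Every cost is at least $3$. A class of cost $3$ is a single projective object $V$ with $d_V=3$ and $j(V)=1$.
\medskip

\noindent\emph{Case 1: $h_\one\ge4$.} Let $U$ be a non-invertible composition factor of $P(\one)$. Its class costs at least $5$ by \eqref{eq:hU}, so some class $\{V\}$ has cost $3$. Then $4p\ge4+9+8(e-1)$, so $t\ge3$.

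The object $V\ot V^*$ of dimension $9$ has $\bigoplus_{\gamma\in G}P(\gamma)$ as a summand, and no projective object has dimension $1$. Hence $G$ is trivial and $P(\one)$ is self-dual. Every non-zero projective $Y$ has $j(Y)\ge1$, because $P(\one)$ is a summand of $Y^*\ot Y$ and does not lie in $\Cpt$. Since $\sum k_i^2$ is odd for $X=V$, equation \eqref{eq:jj} now gives
$$t\in\{3,4\},\qquad y_V=t-\eta_i\ \text{ for some }i,\qquad j(V\ot V^*)=5-t .$$
If $t=3$, then $K$ is imaginary and $y_{P(\one)}$ is real, so $j(P(\one))$ is even. For either value of $t$ we conclude that $V\ot V^*\cong P(\one)$. Thus $|\chi(V)|^2=\chi(P(\one))$ for every class $\{V\}$ of cost $3$.

This leaves at most two values for $y_V$. For $t=4$ the reason is that $K$ is real. For $t=3$, let $\eta(u)$ be the period containing $\zeta_p^u$, and let $w$ have order $3$ modulo $p$. Then $\chi(V)=\eta(u)$ for some $u$, and
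$$|\eta(u)|^2=3+\eta((1-w)u)+\eta((w-1)u),$$
which determines $\eta(u)$ up to complex conjugation.

If $d_U=2$, then \eqref{eq:jj} gives $j(U\ot U^*)\le0$. All composition factors of $U\ot U^*$ would be trivial, which is impossible since $\Ext^1(\one,\one)=0$. So $d_U\ge3$, and the class of $U$ costs at least $7$. Choose $e$ classes with linearly independent $y$, including that of $U$. At most two of them have cost $3$, so their total cost is at least $7+4(e-1)-2>4e$, a contradiction.
\medskip

\noindent\emph{Case 2: $h_\one=2$.} By Lemma \ref{l:fermion}, a class with one member has dimension at least $4$. So no class has cost $3$. Hence there are exactly $e$ classes, each of cost $4$, and their $y$ are distinct. A class is either a pair $\{V,V^{**}\}$ of projective objects of dimension $2$, or a single projective object of dimension $4$. In both cases $j=1$.

Suppose that a pair occurs. Then $\Hom(V\ot V^*,\one)=0$ and $\dim\Hom(V\ot V^*,D)\le1$, so the projective object $V\ot V^*$ does not lie in $\SW$. By \eqref{eq:jj}, $t=2$. Then $K$ is real, so $y_{V^*}=y_V$ and duality permutes the pair. Its square fixes $V$, a contradiction.

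So every non-invertible simple object $V$ is projective of dimension $4$, and is fixed by $\sigma$ and $D$. Consequently $V\ot V^*$ is the direct sum of $P(\one)$, $P(D)$ and three such objects. But by Lemma \ref{l:fermion} each of them occurs with even multiplicity. This contradiction proves the theorem.
\end{proof}

We now drop the assumptions of Section \ref{s:3}.

\begin{proof}[Proof of Theorem \ref{t:II}]
Let $\CC$ be non-semisimple of dimension $4p$.
\medskip

\noindent(i) \emph{Suppose that $\CC$ has no non-trivial grading.} It is pointed by Theorem \ref{t:I}, so $|G|h_\one=4p$. The values $|G|=1,2,4$ are excluded, respectively, by $\Ext^1(\one,\one)=0$, Theorem \ref{t:known}(iv) and Lemma \ref{l:parity}. So $|G|=p$ or $2p$. In the second case $P(\one)$ has composition factors $\one$ and $D$. Then $D$ is central and $\CC$ is graded by $G/\langle D\rangle$, so $D$ generates $G$. In both cases $G$ is cyclic.

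Write $\CC=\Rep H$ for a basic quasi-Hopf algebra $H$, and let $\mathrm{Vec}_G^\omega$ be the representation category of its semisimple quotient. The radically graded $\gr H$ is the bosonization of a connected graded Hopf algebra of dimension $h_\one$ in the center of $\mathrm{Vec}_G^\omega$ \cite{BuN}. This center is pointed. A simple subobject $X$ of degree one has a self-braiding $\xi$ with $\xi^{|G|^2}=1$, and it generates a quantum line of dimension $\ord(\xi)>1$. By Theorem \ref{t:known}(i), $\ord(\xi)$ divides $h_\one$. Hence $|G|=2p$ and $\xi=-1$. As $X$ lies over a generator of $G$, the class of $\omega$ is determined by $\xi^{2p}=1$, and is trivial. So after twisting we have $\gr H=\AH_0^*$.

The cohomology $H^*(\AH_0,\BC)$ is the ring of $a$-invariants of a polynomial ring on one generator of degree $1$, on which $a$ acts by $-1$. Thus $H^3(\AH_0,\BC)=0$. As in \cite{EG2}, the lowest non-trivial term of the associator of $H$ is a $3$-cocycle of $\AH_0$, so it can be removed by a twist. Repeating this, we may assume that $H$ is a Hopf algebra. Then $H^*$ is pointed, and $H$ is $\AH_0^*$ or $\AH_1^*$ by \cite[Lemma A.1]{AN}. These two are twist equivalent \cite{Ma}. Their representation category has one block, and so has no non-trivial grading.
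\medskip

\noindent(ii) \emph{Suppose that $\CC$ is a $\BZ_p$-extension of $\SW$.} By \cite{BoN}, the Brauer--Picard group of $\SW$ is $PSL_2(\BC)\times\BZ_2$, and the tensor autoequivalences of $\SW$ form a Borel subgroup $\mathsf B$ of the first factor. We take $\mathsf B$ to be the stabilizer of $\infty\in\mathbb P^1$. The center of $\SW$ has two invertible objects, and $H^4(\BZ_p,\BC^\times)=0$. By extension theory \cite{ENO2,DN}, the extensions inducing a given homomorphism $c:\BZ_p\to PSL_2(\BC)$ form a torsor over $H^3(\BZ_p,\BC^\times)$, which acts by modifying the associator.

A tensor equivalence preserves the block $\SW$ of the unit and permutes the components. So we must count orbits of $\mathsf B\times\Aut(\BZ_p)$. A non-trivial $c$ is described by the two fixed points of $c(1)$ and the multiplier at one of them. Thus there are three orbits of homomorphisms:
\begin{itemize}
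\item the trivial one, with stabilizer $\mathsf B\times\Aut(\BZ_p)$;
\item the non-trivial ones fixing $\infty$, with stabilizer a torus in $\mathsf B$;
\item the others, with stabilizer of order $2$.
\end{itemize}
A stabilizer acts on the torsor by affine maps, and $k\in\BZ_p^\times=\Aut(\BZ_p)$ contributes the linear part $k^{\pm2}$. The group $\mathsf B$ and its tori have no quotient of order $p$, and $p$ is odd. So the three orbits give $3$, $p$ and $p$ equivalence classes.

The first orbit gives the categories $\SW\boxtimes\mathrm{Vec}^\omega_{\BZ_p}$. The category $\Rep\AH_0$ is pointed, and its invertible objects of order $p$ act non-trivially on $\SW$ by conjugation, so it belongs to the second orbit. The category $\Rep\AH_1$ is not pointed, so it belongs to the third.

Together with (i), this gives $2p+4$ categories. They are integral, and integral finite tensor categories correspond to twist equivalence classes of quasi-Hopf algebras \cite{EO}.
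\end{proof}

\begin{proof}[Proof of the Corollary]
Let $H$ be a non-semisimple Hopf algebra of dimension $4p$. If $\Rep H$ is pointed, then $H^*$ is pointed. Otherwise the grading of Theorem \ref{t:I} gives a central group-like element of order $p$ in $H$. By \cite[Theorem I]{CN}, a non-semisimple Hopf algebra of dimension $4p$ with more than two group-like elements is pointed. In either case $H$ is in the list \eqref{eq:list}.
\end{proof}

\end{document}
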